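\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\orl}{\mathrm{or}}
\newcommand{\eps}{\varepsilon}

\title{What does an honest confidence interval cost when many edges are weak?\\ Rational exponents and exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The price of an honest confidence interval after causal discovery is its expected length divided by that of the efficient interval for the true graph. For linear Gaussian models with one weak edge, Zhao (2026) proved that the local minimax price is either bounded or of order $\sqrt n$. We allow any number of weak edges. The price is always of order $n^\gamma$ for a rational $\gamma\in[0,1/2]$, and our main result is that every such $\gamma$ occurs at generic base points, with no background knowledge except that the outcome is a sink. Three weak edges already give $n^{1/4}$. The dichotomy does extend, with a graphical criterion, to every set of weak edges no two of which lie on a common cycle of length three or four. Deciding this criterion is coNP-complete. Finally, one interval, honest in finite samples, is asymptotically minimax with the exact constant at all base points simultaneously. For a benign weak edge we identify this constant, previously known within a factor $3.40$ for two Markov classes, as the value of a Gaussian decision problem.
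\end{abstract}

\section{Introduction}

When a causal graph is learned from data, its weak edges cannot be oriented reliably. An interval for a total effect that is valid uniformly over the model class must allow for this. \citet{zhao} calls the resulting inflation of length the \emph{price} of honesty, and studies it for linear Gaussian models with a known superset of the adjacencies and $k$-triangle faithfulness.

The main theorem of that paper concerns a generic base point at which exactly one edge is absent. The local minimax price is then bounded or of order $\sqrt n$, and Meek closures decide which, under two side conditions on the background knowledge. In the bounded case with two Markov classes, the price is located within a factor $3.40$. Two weak edges are covered under an extra graphical condition, and the general case is posed as an open problem. The only intermediate rate found there comes from a known range of the noise variances.

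This paper asks: \emph{does the dichotomy hold for an arbitrary set of weak edges, and what is the exact price?}

\paragraph{Main result.} The dichotomy fails, and we determine which rates replace it. At every base point the price has order $n^\gamma$ for a rational $\gamma\in[0,1/2]$ (Proposition~\ref{prop:rate}). Every rational number in this interval is the exponent at almost every base point of some graph (Theorem~\ref{thm:spectrum}). The mechanism is cancellation. The evidence that separates two orientations of a weak edge can be cancelled by a second weak edge, the evidence created by the second by a third, and so on. The two explanations then agree to a prescribed order $b$, while their effects differ at a prescribed order $a<b$.

\paragraph{Other results.}
\begin{enumerate}
\item \textbf{Classification of separated sets} (Theorem~\ref{thm:class}). If no cycle of length three or four contains two weak edges, the price is bounded or of order $\sqrt n$, and the adjustment criterion decides which. The number of weak edges and the required edges are arbitrary. For one weak edge, the admissibility and chain graph assumptions of \citet{zhao} are not needed.
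\item \textbf{Complexity} (Proposition~\ref{prop:hard}). Deciding boundedness is coNP-complete, even for these sets.
\item \textbf{Adaptation} (Theorem~\ref{thm:adapt}). Not knowing the base point costs a factor $1+o(1)$, whatever the weak edges are.
\item \textbf{The constant} (Theorem~\ref{thm:exact}). For a benign edge, and more generally for benign separated sets of disjoint edges, the limiting price equals the minimax price of a Gaussian experiment. This holds for any number of Markov classes.
\end{enumerate}

\begin{table}[h]
\centering\small
\caption{The local minimax price, at generic base points and for small $k$.}
\begin{tabular}{lll}
\toprule
Weak edges & Price & Result\\
\midrule
One, benign & converges to $\Pi_\infty$ & Theorem~\ref{thm:exact}\\
Any number, separated & bounded under (B), order $\sqrt n$ otherwise & Theorem~\ref{thm:class}\\
Three & can be of order $n^{1/4}$ & Proposition~\ref{prop:three}\\
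Any number & $n^\gamma$; the possible $\gamma$ are exactly $\mathbb Q\cap[0,1/2]$ & Theorem~\ref{thm:spectrum}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.} The framework is that of \citet{zhao}, from which we also take the argument for Lemma~\ref{lem:local} and the ideas of testing non-degeneracy at a special parameter and of passing to a Gaussian limit. Describing minimax rates by a modulus of continuity is due to \citet{dl}; \citet{cl} treat intervals over finite unions of convex sets. Our rate-optimal interval is a projection of a confidence region, in the spirit of the test inversion of \citet{sd}. Proposition~\ref{prop:rate} combines these standard tools with the Puiseux expansion behind \L ojasiewicz inequalities.

\citet{evans} showed that tangency of graphical models slows model selection to $n^{-1/4}$, and \citet{eb} derive consequences for confidence sets of models. Singularities of Gaussian conditional independence models are studied by \citet{dx}, and agreement of effects across Markov classes by \citet{teh}. We know of no earlier construction that realizes every order of contact within the orientations of one skeleton. Our adaptive interval is a randomized version of Le Cam's discretized preliminary estimator \citep{lecam}. The hardness proof adapts the reduction for paths that avoid forbidden pairs \citep{gmo}.

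\paragraph{Organization.} Section~\ref{sec:setup} gives the setting and defines the exponent. Section~\ref{sec:toy} treats a small example, Section~\ref{sec:general} general graphs, and Section~\ref{sec:disc} what remains open. The longer proofs are in the appendices.

\section{Setup}\label{sec:setup}

\subsection{Models, honesty and price}

The data are $n\ge2$ independent copies of a $p$-dimensional Gaussian vector with unknown mean and covariance $\Sigma$. For a directed acyclic graph (DAG) $D$, let $\cM_D$ be the set of covariances of linear structural equation models along $D$. Their coefficients $\lambda_{ij}$ may vanish, their noise variances $\tau_j$ are positive, and $\Theta_D$ denotes the space of these parameters. We write $D\simeq D'$ for Markov equivalence, that is, equal skeletons and equal unshielded colliders; then $\cM_D=\cM_{D'}$.

Fix a skeleton $S$ containing the edge $X-Y$, and a set $R$ of required directed edges. The candidate class $\cG$ consists of the acyclic orientations of $S$ that contain $R$ and have $Y$ as a sink. Let $\theta_D(\Sigma)$ be the coefficient of $X$ in the regression of $Y$ on $X$ and $\pa_D(X)$. It is a smooth function of $\Sigma$, and on $\cM_D$ it is the total effect of $X$ on $Y$.

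Let $u\to v$ be an edge of a triangle $\{u,v,j\}$. A set $W\not\ni u,v$ is \emph{legal} for it if $W$ contains $j$ exactly when $j$ is a collider on $u-j-v$. The class $\cM_k$ consists of the pairs $(G,\Sigma)$ with $G\in\cG$, $\Sigma\in\cM_G$, eigenvalues of $\Sigma$ in a fixed interval $[\underline\sigma^2,\bar\sigma^2]\subset(0,\infty)$, and
\begin{equation}\label{eq:tf}
|\rho(u,v\mid W)|\ \ge\ k\,|\lambda_{uv}|\,\mathrm{sd}(u)/\mathrm{sd}(v)
\end{equation}
for all triangle edges of $G$ and all legal $W$. Here $\rho$ is the partial correlation, and \eqref{eq:tf} is $k$-triangle faithfulness \citep{sz}.

Fix $\alpha<1/2$. An interval $C_n$, possibly randomized or empty, is \emph{honest} over a class if it covers $\theta_G(\Sigma)$ with probability at least $1-\alpha$ at each pair of the class. The oracle length is $\orl_n=2z_{1-\alpha/2}s_{\rm eff}(G,\Sigma)/\sqrt n$, where $s_{\rm eff}^2$ is the Cram\'er--Rao bound for the effect in $\cM_G$. On the class, $\underline\sigma/\bar\sigma\le s_{\rm eff}\le\bar\sigma/\underline\sigma$ \citep[Lemma~1]{zhao}. The price over a class is the supremum of $\E\Leb(C_n)/\orl_n$, with $\sup\emptyset=0$.

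With $\|\cdot\|$ the largest absolute entry, $\Pi_n(C_n;r)$ is the price over the pairs of $\cM_k$ with $\|\Sigma-\Sigma_0\|\le r$. The \emph{local minimax price} $\Pi_n^*(r)$ is its infimum over the intervals that are honest over all of $\cM_k$. A large $r$ gives the global price.

\subsection{Weak edges and base points}

Let $H=G_0-F$, where $G_0\in\cG$ and $F$ is any set of edges. The edges in $F$ are \emph{weak} and the others \emph{strong}. A \emph{base point} is a $\Sigma_0\in\cM_H$ that is faithful to $H$ and has its eigenvalues in $(\underline\sigma^2,\bar\sigma^2)$. ``Almost every'' refers to Lebesgue measure on $\Theta_H$. We often use that the zero set of a non-zero analytic function on a connected domain is null. The \emph{explanations} are
\[
\cX=\{G\in\cG:\ G-F\simeq H\}.
\]

\begin{lemma}[The class near a base point]\label{lem:local}
(i) For every $k>0$, all pairs of $\cM_k$ close enough to $\Sigma_0$ have $G\in\cX$.

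(ii) If no triangle of $S$ contains two weak edges, then for small $k$ all pairs with $G\in\cX$ and $\Sigma\in\cM_G$ close enough to $\Sigma_0$ belong to $\cM_k$.
\end{lemma}
\begin{proof}
(i) The class is closed and $\cG$ is finite, so it suffices to consider $(G,\Sigma_0)\in\cM_k$. Delete from $G$ the edges with coefficient zero, obtaining $D$. Then $\Sigma_0$ is Markov and minimal for $D$. By \eqref{eq:tf} it is triangle faithful to $D$: the endpoints of a triangle edge are dependent given every legal set. A distribution with these three properties that is faithful to some DAG is faithful to $D$ \citep[Theorem~2]{zs}. Hence $D\simeq H$ and $D=G-F$.

(ii) In $G-F$, the endpoints of a triangle edge are adjacent if the edge is strong. If it is weak, they are joined by the other two edges, and this path is open given any legal set. By faithfulness the left side of \eqref{eq:tf} is positive at $\Sigma_0$, and the claim follows by continuity.
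\end{proof}

\subsection{The exponent}

Define the modulus
\[
\omega_r(\eta)=\sup\bigl\{|\theta_G(\Sigma)-\theta_{G'}(\Sigma')|:\ (G,\Sigma),(G',\Sigma')\in\cM_k,\ \|\Sigma-\Sigma_0\|\le r,\ \|\Sigma-\Sigma'\|\le\eta\bigr\}.
\]

\begin{proposition}[The price is a rational power]\label{prop:rate}
For every $k>0$, every positive definite $\Sigma_0$ and every $r>0$ there is a rational $\nu\in[0,1]$ with $\omega_r(\eta)+\eta\asymp\eta^\nu$ as $\eta\downarrow0$, and
\[
1+\Pi_n^*(r)\asymp n^{\gamma},\qquad \gamma=(1-\nu)/2 .
\]
The exponent $\gamma$ is the same for all small $r$; we denote this value by $\gamma(\Sigma_0)$.
\end{proposition}
\begin{proof}
The class is compact and semialgebraic, and each $\theta_G$ is rational. By the Tarski--Seidenberg theorem, $f(r,\eta)=\omega_r(\eta)+\eta$ is semialgebraic. A positive semialgebraic function of $\eta$ is asymptotic at $0$ to a constant times a rational power $\eta^\nu$ \citep[Chapters~2 and~3]{bpr}. Here $0\le\nu\le1$, since $f\ge\eta$ and $\omega_r$ is bounded.

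Some non-zero polynomial $Q$ satisfies $Q(r,\eta,f)=0$. For all but finitely many $r$, two monomials $\eta^if^j$ of $Q$ must have the same order, so $\nu$ takes finitely many values. It is monotone in $r$, hence constant for small $r$.

For the lower bound, take two pairs with equal means and $\|\Sigma-\Sigma'\|\le c/\sqrt n$. For small $c$, Pinsker's inequality bounds the total variation distance of the samples by $(1-2\alpha)/2$. Under $\Sigma$, an honest interval then contains both targets with probability at least $(1-2\alpha)/2$. So $\Pi_n^*(r)\gtrsim\sqrt n\,\omega_r(c/\sqrt n)$.

For the upper bound, let $\hat\Sigma$ be the sample covariance and $\xi=\sqrt n\|\hat\Sigma-\Sigma\|$. There is $c_4$ with $\E\xi^4\le c_4$ throughout the class. Put $t=(2c_4/\alpha)^{1/4}$, and let $C_n^0$ be the convex hull of
\[
\{\theta_{G'}(\Sigma'):\ (G',\Sigma')\in\cM_k,\ \sqrt n\|\hat\Sigma-\Sigma'\|\le t\}.
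\]
Its coverage is at least $1-\alpha/2$, and its length is at most $2\omega_r((\xi+t)/\sqrt n)$. As $\omega_r(\eta)\le C_r\eta^\nu$ for all $\eta>0$, we get $\Pi_n(C_n^0;r)=O(n^\gamma)$.
\end{proof}

\section{A seven-variable model: three weak edges}\label{sec:toy}

Let $R=\emptyset$, let $H$ consist of
\[
C_1\leftarrow U_1\to X\leftarrow U_2\to C_2,\qquad X\to Y\leftarrow Z,
\]
and let $F=\{Z-X,\ Z-C_1,\ Z-C_2\}$. The variable $Z$ may be a mediator or a confounder. Either instrument $U_i$ would reveal which at first order, but the weak edge $Z-C_i$ can cancel its evidence.

\begin{proposition}\label{prop:three}
At every base point of this model, for small $k$ and $r$, $\Pi_n^*(r)\asymp n^{1/4}$.
\end{proposition}
\begin{proof}
We show that $\omega_r(\eta)\asymp\sqrt\eta$. Every explanation has $U_1\to X\leftarrow U_2$. Let $J$ be the precision matrix of the variables other than $Y$. Their skeleton has no triangle, so
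\[
J_{U_iX}=-\lambda_{U_iX}/\tau_X,\qquad J_{U_1U_2}=\lambda_{U_1X}\lambda_{U_2X}/\tau_X,\qquad J_{XX}=1/\tau_X+\lambda_{XZ}^2/\tau_Z,
\]
where $\lambda_{XZ}=0$ if $Z\to X$. Thus $\lambda_{XZ}^2/\tau_Z=J_{XX}-J_{U_1X}J_{U_2X}/J_{U_1U_2}$ is the same smooth function of $\Sigma$ in all explanations.

Consider two pairs at distance $\eta$. If they orient $X-Z$ alike, their effects differ by $O(\eta)$. Otherwise the one with $X\to Z$ has $\lambda_{XZ}^2=O(\eta)$, and the effects differ by $|\lambda_{XZ}\lambda_{ZY}|+O(\eta)=O(\sqrt\eta)$.

For the converse put $c_i=\lambda_{U_iX}/\lambda_{U_iC_i}$, and modify the equations of $\Sigma_0$ in two ways.
\begin{itemize}
\item Add $t(X-c_1C_1-c_2C_2)$ to the equation of $Z$.
\item Add $t\tau_XZ/\tau_Z$ to the equation of $X$, and $-tc_i\tau_{C_i}Z/\tau_Z$ to that of $C_i$.
\end{itemize}
In both models $\Cov(Z,U_i)=0$, $\Cov(Z,X)=t\tau_X$ and $\Cov(Z,C_i)=-tc_i\tau_{C_i}$. The other covariances not involving $Y$ change by $O(t^2)$, and the equation of $Y$ is unchanged. So the two covariance matrices differ by $O(t^2)$, while the effects differ by $|t\lambda_{ZY}|$. The only triangle is $\{X,Z,Y\}$, so both pairs are in $\cM_k$ by Lemma~\ref{lem:local}(ii).
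\end{proof}

\section{General graphs}\label{sec:general}

\subsection{The possible rates}

\begin{theorem}[Every rational exponent occurs]\label{thm:spectrum}
For every rational $\gamma\in[0,1/2]$ there are a skeleton $S$ and a DAG $H$, with $R=\emptyset$, such that the following holds. For almost every base point there is $k_0>0$ with $\gamma(\Sigma_0)=\gamma$ for all $k<k_0$.
\end{theorem}

With Proposition~\ref{prop:rate}, the set of exponents is therefore exactly $\mathbb Q\cap[0,1/2]$. The proof (Appendix~\ref{app:spectrum}) attaches the vertices of a clique $m_0,\dots,m_{b-1}$ alternately to the two ends of a weak edge with coefficient $x$. Two explanations are obtained by exchanging these ends in the causal order. They can agree only if the edge attaching $m_j$ has size $x^j$, and a residual of size $x^b$ then remains. The treatment is $m_a$, so the effects differ by $x^a$. An extra vertex ensures that no other pair of explanations is worse.

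\subsection{The classification of separated sets}

Call $F$ \emph{separated} if no cycle of $S$ of length three or four contains two of its edges. A single edge is always separated.

A set of vertices satisfies the \emph{adjustment criterion} in a DAG $D$ if it blocks every non-directed path from $X$ to $Y$, and contains no descendant of a vertex other than $X$ on a directed path from $X$ to $Y$. This holds if and only if adjusting for the set gives the total effect on all of $\cM_D$; see \citet{svr} and \citet[Appendix~E]{ptkm}, where the counterexamples are linear Gaussian. Consider the condition
\begin{quote}
(B) \ For all $F'\subseteq F$ and $G_1,G_2\in\cX$ with $G_1-F'\simeq G_2-F'$, the parents of $X$ in $G_2-F'$ satisfy the adjustment criterion in $G_1-F'$.
\end{quote}
By the result just quoted, (B) says that $\theta_{G_1}=\theta_{G_2}$ on $\cM_{G_1-F'}$ for all such triples. For one weak edge, the choices $F'=F$ and $F'=\emptyset$ give the conditions (K2) and (K1$'$) of \citet{zhao}.

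\begin{theorem}[Classification]\label{thm:class}
Let $F$ be separated and $R$ arbitrary. For almost every base point and small $k$ and $r$, exactly one of the following holds.
\begin{enumerate}
\item \emph{Benign.} (B) holds, and $\Pi_n^*(r)$ is bounded in $n$.
\item \emph{Malignant.} (B) fails for $F'=F$. Then $\Pi_n^*(r)\asymp\sqrt n$, and the lower bound holds at $\Sigma_0$ itself.
\item \emph{Locally non-identified.} (B) fails, but only for proper subsets $F'$. Then $\Pi_n^*(r)\asymp\sqrt n$.
\end{enumerate}
\end{theorem}

The proof (Appendix~\ref{app:class}) shows that, inside one explanation, the constraints of another are equivalent to a system of square-free monomials in the weak coefficients. An analytic function that vanishes on their zero set is bounded by them, which rules out intermediate rates. The restriction on four-cycles cannot be dropped: in Section~\ref{sec:toy} no triangle has two weak edges, and the price is $n^{1/4}$.

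\begin{proposition}[Complexity]\label{prop:hard}
Deciding (B) from $(S,H)$ is coNP-complete, even if $R=\emptyset$ and $S$ has no cycle of length three or four.
\end{proposition}

So, unless $\mathrm P=\mathrm{NP}$, no polynomial-time procedure, based on Meek closures or otherwise, classifies sets of weak edges.

\subsection{Adaptation and the exact price}

\begin{theorem}[Adaptation is free]\label{thm:adapt}
For every $k>0$ there are intervals $C_n^*$, honest over $\cM_k$ for every $n$, such that for every positive definite $\Sigma_0$ and all $0<r<r'$,
\[
\Pi_n(C_n^*;r)\ \le\ (1+o(1))\,\Pi_n^*(r')+o(1).
\]
\end{theorem}

To describe the constant, give the symmetric matrices the Fisher inner product $\frac12\operatorname{tr}(\Sigma_0^{-1}A\Sigma_0^{-1}B)$. For $G\in\cX$, let $L_G$ be the tangent space of $\cM_G$ at $\Sigma_0$, and let $a_G\in L_G$ be the gradient of the effect. In the \emph{limit experiment} one observes $Z\sim N(h,I)$, where $G\in\cX$ and $h\in L_G$ are unknown. The target is $\langle a_G,h\rangle$ and the oracle length is $2z_{1-\alpha/2}|a_G|$. Let $\Pi_{(M)}$ be the minimax price of honest intervals in this experiment restricted to $|h|\le M$. It is non-decreasing in $M$; put $\Pi_\infty=\lim_M\Pi_{(M)}$.

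\begin{theorem}[The exact price]\label{thm:exact}
In case 1 of Theorem~\ref{thm:class}, suppose that no two weak edges share a vertex, as is the case when $|F|=1$. Then
\[
\lim_{r\downarrow0}\liminf_n\Pi_n^*(r)=\lim_{r\downarrow0}\limsup_n\Pi_n(C_n^*;r)=\Pi_\infty<\infty .
\]
The lower bound also holds for intervals whose worst-case coverage is only $1-\alpha-o(1)$.
\end{theorem}

In particular, the local minimax price $\Pi_k^*(P_0)$ of \citet{zhao} equals $\Pi_\infty$. That paper obtained a lower bound from the limit experiment of each pair of explanations. Theorem~\ref{thm:exact} uses all explanations at once and supplies the matching upper bound. Both theorems are proved in Appendix~\ref{app:adapt}.

\section{Discussion}\label{sec:disc}

The two rates of the one-edge theory persist as long as weak edges do not meet on short cycles. Once they do, cancellations that triangle faithfulness permits can produce any rational exponent. In those examples the effect is locally identified, but it cannot be estimated at the parametric rate.

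\paragraph{Limitations.} The number of weak edges in Theorem~\ref{thm:spectrum} grows with the denominator of $\gamma$. For sets that are not separated, the exponent is described by the modulus and not by a graphical rule. We have no closed form for $\Pi_\infty$. The interval $C_n^*$ solves a minimax problem on each cell of a grid, so it is a benchmark and not a practical method.

\paragraph{Open questions.} The dichotomy holds for one weak edge and fails for three. We have not settled the case of two weak edges on a common triangle or four-cycle, so the least number of weak edges with an intermediate rate at generic base points is two or three. We also do not know the limiting constant when benign weak edges share vertices.

\appendix

\section{Proof of Theorem \ref{thm:spectrum}}\label{app:spectrum}

The exponent $0$ occurs for the single edge $X\to Y$. The exponent $1/2$ occurs for $X\to Y\leftarrow Z$ with $X-Z$ weak, by Theorem~\ref{thm:class}. Otherwise write $\gamma=(1-a/b)/2$ with integers $2\le a<b$ and $a$ even. By Proposition~\ref{prop:rate} it suffices to construct a model with $\omega_r(\eta)\asymp\eta^{a/b}$.

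\subsection{The graph}

Put $N=b-1$. The vertices are $w_1,w_2,u,c,d,Y$ and $m_0,\dots,m_N$, with $X=m_a$. Let $s_i=c$ for even $i$ and $s_i=d$ for odd $i$. The DAG $H$ has the edges
\[
w_1\to u\leftarrow w_2,\quad u\to d,\quad u\to m_1,\quad m_0\to m_1\to\dots\to m_N,\quad m_0\to c,\quad X\to Y\leftarrow c .
\]
The weak edges are $c-d$, the edges $m_i-s_i$ for $1\le i\le N$, and all pairs in $\{u,m_0,\dots,m_N\}$ that are not adjacent in $H$.

The unshielded colliders at $u$, $m_1$ and $Y$, and the absence of others, fix the orientation of every edge of $H$ except $m_0-c$. So in every explanation the parents of $m_j$, $j\ge1$, are $u,m_0,\dots,m_{j-1}$ and possibly $s_j$.

\subsection{The upper bound}

Let $(G_1,\Sigma_1)$ and $(G_2,\Sigma_2)$ be pairs of the class at distance at most $\eta\le r$, within $2r$ of $\Sigma_0$. By Lemma~\ref{lem:local}, $G_1,G_2\in\cX$. In this subsection, implicit constants do not depend on the small number $r$.

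If $X-c$ is oriented alike in the two graphs, then $X$ has the same parents and the effects differ by $O(\eta)$. So let $X\to c$ in $G_1$ and $c\to X$ in $G_2$. Then $m_0\to c$ in $G_1$, by acyclicity. With $A=\pa_{G_1}(X)$, the omitted variable formula gives
\begin{equation}\label{eq:ovb}
\theta_{G_1}(\Sigma_2)-\theta_{G_2}(\Sigma_2)=\lambda_{cY}\,\lambda_{cX}\,\frac{\operatorname{Var}(c\mid A)}{\operatorname{Var}(X\mid A)},
\end{equation}
where the coefficients are those of $(G_2,\Sigma_2)$. We must show that $\lambda_{cX}=O(\eta^{a/b})$.

\paragraph{The equations.} Marginalize over $Y$. For $g=1,2$ let $L^g(v,v)=\tau_v^{-1/2}$, let $L^g(v,i)=-\lambda_{iv}\tau_v^{-1/2}$ for $i\in\pa_{G_g}(v)$, and let the other entries be zero. The precision matrix is
\[
J^g(i,j)=\sum_vL^g(v,i)L^g(v,j),\qquad\text{and}\qquad J^1-J^2=O(\eta).
\]
If $v$ has the same parents in both graphs, row $v$ of $L^1-L^2$ is $O(\eta)$. Entries on the diagonal and on strong edges are bounded away from zero, and entries on weak edges are $O(r)$.

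Let $j\ge1$. If $m_j-s_j$ is oriented alike in both graphs, put $z_j=0$ and $g=1$. Otherwise let $G_g$ be the graph with $s_j\to m_j$, and put $z_j=(-1)^gL^g(m_j,s_j)$. In both cases put $\kappa_{ji}=L^g(m_j,m_i)$. Row $m_j$ contributes $\kappa_{ji}z_j+O(\eta)$ to $(J^2-J^1)(m_i,s_j)$, and $|\kappa_{jj}|\asymp|\kappa_{j,j-1}|\asymp1$. Also $|z_a|\asymp|\lambda_{cX}|$. Define
\begin{align*}
e_i&=L^1(s_i,m_i)L^1(s_i,s_{i+1})-L^2(s_i,m_i)L^2(s_i,s_{i+1}),\\
f_i&=L^1(s_i,m_i)L^1(s_i,s_i)-L^2(s_i,m_i)L^2(s_i,s_i).
\end{align*}
The entries $(m_i,s_{i+1})$ and $(m_i,s_i)$ of $J^2-J^1$ give
\begin{align}
\sum_{j>i,\ j-i\text{ odd}}\kappa_{ji}z_j&=e_i+O(\eta)&&(0\le i\le N),\label{eq:E}\\
\sum_{j\ge i,\ j-i\text{ even}}\kappa_{ji}z_j&=f_i+O(\eta)&&(1\le i\le N).\label{eq:A}
\end{align}
Row $u$ does not appear, because $u$ is never a child of $c$ or $d$. Let $Z_{\rm ev}$ and $Z_{\rm od}$ be the maxima of $|z_j|$ over even and odd $j\ge1$. The system \eqref{eq:E} is triangular, so back substitution gives
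\begin{equation}\label{eq:back}
Z_{\rm ev}\lesssim\max_{i\text{ odd}}|e_i|+\eta,\qquad Z_{\rm od}\lesssim\max_{i\text{ even}}|e_i|+\eta .
\end{equation}
We go through six cases, each under the assumption that the earlier ones do not apply. In the first five we show that $Z_{\rm ev}=O(\eta)$, which suffices because $a$ is even.

\paragraph{Case 1: $c-d$ is oriented alike.} If $d\to c$, then $e_i=0$ for odd $i$. If $c\to d$, then $e_i=0$ for even $i$, so $Z_{\rm od}=O(\eta)$. The entries $(d,d)$ and $(c,d)$ of $J^2-J^1$, and then \eqref{eq:A}, show that $L^1-L^2$ is $O(\eta)$ at $(d,d)$, at $(d,c)$ and at $(d,m_i)$. Hence $e_i=O(\eta)$ for odd $i$.

From now on $c-d$ is reversed. Put $x=J^1(c,d)$. As $c$ and $d$ have no common neighbour, the entry of each $L^g$ on this edge has order $|x|$, up to an error $O(\eta)$. Thus
\begin{equation}\label{eq:small}
|e_i|\lesssim r|x|+\eta\quad(i\ge1),\qquad Z_{\rm ev}\lesssim r|x|+\eta,
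\end{equation}
and it also suffices to show that $x=O(\eta)$.

\paragraph{Case 2: $m_0\to c$ in $G_2$.} Consider the entry $(u,c)$ of $J^2-J^1$. Row $d$ contributes a term of order $|x|$, up to $O(\eta)$, because $u\to d$ is strong. The rows $m_j$ with even $j\ge2$ contribute $O(Z_{\rm ev}+\eta)$, and no other row contributes. By \eqref{eq:small}, $|x|\lesssim r|x|+\eta$, so $x=O(\eta)$.

From now on $c\to m_0$ in $G_2$, so $L^2(c,m_i)=0$ for all $i$.

\paragraph{Case 3: $d\to c$ in $G_2$.} Then $L^1(c,d)=0$, so $e_i=0$ for even $i$ and $Z_{\rm od}=O(\eta)$. In $G_2$, $d$ is an ancestor of all $m_i$, so $L^2(d,m_i)=0$. By \eqref{eq:A}, $L^1(d,m_i)=O(\eta)$. Hence $e_i=O(\eta)$ for odd $i$.

From now on $d\to c$ in $G_1$ and $c\to d$ in $G_2$. Since $m_0\to c$ is strong, $|e_0|\asymp|x|$.

\paragraph{Case 4: $z_1=0$.} By \eqref{eq:small} and \eqref{eq:E} for even $i\ge2$, $Z_{\rm od}\lesssim r|x|+\eta$. Then \eqref{eq:E} for $i=0$ gives $x=O(\eta)$.

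\paragraph{Case 5: $d\to m_1$ in $G_2$.} Then $L^2(d,m_i)=0$ for all $i$, and $L^1(d,c)=0$. So $e_i=0$ for odd $i$.

\paragraph{Case 6: the remaining case.} The edge $m_1-d$ is reversed, with $d\to m_1$ in $G_1$. So $L^1(d,m_i)=0$ for all $i$. In both $e_i$ and $f_i$, only the term of $G_1$ survives for even $i$, and only that of $G_2$ for odd $i$. Hence $e_i=\chi_if_i$, where $|\chi_i|$ has order $|x|$ up to $O(\eta)$, and
\[
\sum_{j>i,\ j-i\text{ odd}}\kappa_{ji}z_j=\chi_i\sum_{j\ge i,\ j-i\text{ even}}\kappa_{ji}z_j+O(\eta)\qquad(1\le i\le N).
\]
Let $Z_i=\max_{j\ge i}|z_j|$, with $Z_i=0$ for $i>N$. Solving the display for $z_{i+1}$, and for $\chi_iz_i$, gives
\[
|z_{i+1}|\lesssim Z_{i+3}+|x|Z_i+\eta,\qquad |x||z_i|\lesssim Z_{i+1}+\eta .
\]
By backward induction,
\[
Z_{i+1}\lesssim|x|Z_i+\eta,\qquad |x|Z_i\lesssim Z_{i+1}+\eta\qquad(1\le i\le N).
\]
Also $Z_1\lesssim|x|+\eta$ by \eqref{eq:back}. Iterating, and using $Z_b=0$, we obtain
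\[
Z_a\lesssim|x|^a+\eta,\qquad |x|^{b-a}Z_a\lesssim\eta .
\]
The first bound for $|x|\le\eta^{1/b}$, and the second for $|x|>\eta^{1/b}$, give $Z_a\lesssim\eta^{a/b}$. Hence $\omega_r(\eta)\lesssim\eta^{a/b}$.

\subsection{The lower bound}

Let $G_1,G_2\in\cX$ be the orientations given by the orders
\[
(w_1,w_2,u,d,m_0,\dots,m_N,c,Y),\qquad(w_1,w_2,u,c,m_0,\dots,m_N,d,Y).
\]
Let $H'$ be $H$ with all edges $u\to m_j$ and $m_i\to m_j$ added, for $j\ge1$ and $i<j$. We construct a curve that starts at a point $\Sigma'\in\cM_{H'}$ near $\Sigma_0$, to be chosen later. Its parameter is $\phi'$, and $\lambda_i\ne0$ is its coefficient on $m_i\to m_{i+1}$.

\paragraph{The curve.} Keep the law of $(w_1,w_2,u)$ and the equation of $Y$ as under $\Sigma'$. Write $M=(m_0,\dots,m_N)$. Given $(w_1,w_2,u)$, let $(c,d,M)$ have precision matrix $J$ and mean $-J^{-1}\beta u$. Under $\Sigma'$ we have $\beta_c=0$ and $\zeta_0:=J(m_0,c)\ne0$. Keep $J_{MM}$, $J_{cc}$, $J_{dd}$ and $\zeta_0$, and set
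\[
J(c,d)=x,\qquad J(m_j,s_j)=x^j\zeta_j,\qquad J(m_j,s_{j+1})=0\qquad(0\le j\le N).
\]
Keep $\beta$ except for $\beta_{m_0}$, which we choose so that $\Cov(c,u)=0$. This is an affine equation with non-zero slope, because $J^{-1}(c,m_0)\ne0$ for small $x$.

For $\{s,\bar s\}=\{c,d\}$, marginalize over $\bar s$ and write
\[
J_{MM}-\frac{J_{M\bar s}J_{\bar sM}}{J_{\bar s\bar s}}=(I-B^s)^\top(\Omega^s)^{-1}(I-B^s),\qquad
y^s=(I-B^s)^{-\top}\Bigl(J_{Ms}-\frac{x\,J_{M\bar s}}{J_{\bar s\bar s}}\Bigr),
\]
with $B^s$ strictly lower triangular and $\Omega^s$ diagonal. The coefficient of $s$ in the regression of $m_i$ on $u,s,m_0,\dots,m_{i-1}$ is $-\Omega^s_{ii}y^s_i$. The constraints of $G_1$ at $c$, and those of $G_2$ at $d$ and $c$, hold by construction. The remaining constraints of the two graphs are $y_i^{s_{i+1}}=0$ for $0\le i\le N$.

The matrix $(I-B^s)^{-\top}$ is unit upper triangular, and at $x=0$ its entry $(i,i+1)$ is $\lambda_i$. With $\zeta_{N+1}=0$, this gives
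\[
y_i^{s_{i+1}}=x^{i+1}\Bigl(\lambda_i\zeta_{i+1}-\frac{\zeta_i}{J(s_i,s_i)}+O(x)\Bigr),\qquad y_i^{s_i}=x^i\bigl(\zeta_i+O(x)\bigr).
\]
By the implicit function theorem, the first bracket vanishes for all $i<N$ along an analytic curve $\zeta_1(x),\dots,\zeta_N(x)$, and each $\zeta_j(0)\ne0$. The one remaining constraint fails by $O(x^b)$.

We obtain an analytic curve $\Sigma(x)$ with $\Sigma(0)=\Sigma'$, whose Taylor coefficients are rational in $\phi'$. Setting the one offending coefficient to zero gives $\Sigma_g(x)\in\cM_{G_g}$ with $\Sigma_g(x)-\Sigma(x)=O(x^b)$, for $g=1,2$. In both graphs the edge $m_j-s_j$ has a coefficient of order $|x|^j$. By \eqref{eq:ovb}, the effects differ by an amount of order $|x|^a$.

\paragraph{Triangle faithfulness.} Let $\phi_0$ be the parameter of $\Sigma_0$, and take $\phi'=(\phi_0,tv)$, where $tv$ lists the coefficients of $H'-H$. For almost every $(\phi_0,v)$, finitely many given non-zero rational functions on $\Theta_{H'}$ are all non-zero at $\phi'$ for small $t\ne0$. In particular $\Sigma'$ is faithful to $H'$.

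We show that \eqref{eq:tf} holds at both $\Sigma_g(x)$ with one $k_0>0$, for all small $t\ne0$ and all $x$ small depending on $t$. The edge $c-d$ is in no triangle, so there are four kinds of edges to check.

(1) For an edge of $H$, the partial correlations are non-zero at $\Sigma_0$.

(2) An edge $i\to j$ of $H'-H$ has coefficient $tv_{ij}$ at $x=0$. The derivative of $\rho(i,j\mid W)$ in $t$ at $t=x=0$ is analytic in $(\phi_0,v)$. It equals $v_{ij}$ when $\phi_0$ has zero coefficients and unit variances, so it is non-zero almost everywhere. Thus $|\rho(i,j\mid W)|\gtrsim|t|$ at $\Sigma'$.

(3) The coefficient of $u\to m_0$ tends to zero with $x$. A legal set contains some $m_j$ with $j\ge1$, so it opens $u\to m_j\leftarrow m_0$ in $H'$. The partial correlation is therefore non-zero at $\Sigma'$.

(4) The edge $m_j-s_j$, $j\ge1$, has coefficient $O(|x|^j)$, with a constant that is uniform in $t$ as $x\to0$. Since $j<b$, we may compute the partial correlation at $\Sigma(x)$. Let $\psi_i(\phi')$ be the coefficient of $x^i$ in $\Cov(s_j,m_j\mid W)$. We claim:
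\begin{quote}
either $\psi_i\not\equiv0$ on $\Theta_{H'}$ for some $i<j$, or $\psi_j\not\equiv0$ on $\Theta_H$.
\end{quote}
In the first case $|\rho|/|x|^j\to\infty$ at our $\phi'$. In the second, $\psi_j(\phi_0)\ne0$ for almost every $\phi_0$, so $\liminf_{x\to0}|\rho|/|x|^j$ is bounded below uniformly in small $t$. Either suffices.

To prove the claim, restrict to parameters at which all edges at $u$ and $Y$ vanish. Then $w_1,w_2,u,Y$ are independent of $(c,d,M)$ along the curve and can be dropped from $W$. Put $s=s_j$. Regress $s$ on $(M,\bar s)$ if $\bar s\in W$, and on $M$ otherwise. Up to a non-zero factor, an independent noise, a function of $W$ and an error $O(x^b)$,
\[
s=\sum_{i:\ j-i\text{ even}}x^i\bigl(\zeta_i(0)+O(x)\bigr)\xi_i,
\]
where $\xi=M$ if $\bar s\in W$, and $\xi=(I-B^s)M$ otherwise.

Let $i$ be the least index of the parity of $j$ such that $m_i\notin W$, if $\bar s\in W$, or such that $\{m_0,\dots,m_i\}\not\subseteq W$, if $\bar s\notin W$. Then $i\le j$, and the earlier terms are functions of $W$. So $\psi_i$ is a non-zero multiple of $\Cov_{\Sigma'}(\xi_i,m_j\mid W)$. Modulo $W$, $\xi_i$ is $m_i$ or $m_i-\lambda_{i-1}m_{i-1}$. This covariance is a rational function, defined also where the $\lambda$'s vanish, and it is non-zero at the following points.
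\begin{itemize}
\item If $i=j$: all coefficients are zero. This point is in $\Theta_H$.
\item If $i<j$ and $m_i\notin W$: only $m_i\to m_j$ is non-zero.
\item If $i<j$ and $m_i\in W$, so that $m_{i-1}\notin W$: only $m_{i-1}\to m_i$ and $m_{i-1}\to m_j$ are non-zero.
\end{itemize}
This proves the claim.

Given $r$, fix $t$ so small that $\|\Sigma'-\Sigma_0\|<r$ and the eigenvalues of $\Sigma'$ are interior. For $k<k_0$ and small $x$, both $(G_g,\Sigma_g(x))$ are in $\cM_k$. Their distance is $O(|x|^b)$, and their effects differ by order $|x|^a$. Hence $\omega_r(\eta)\gtrsim\eta^{a/b}$. \qed

\section{Proofs for separated sets}\label{app:class}

\subsection{Conflicts}

Fix $G_1,G_2\in\cX$. Parametrize $\cM_{G_1}$ by $(\phi,x)$, where $x=(x_e)_{e\in F}$ are the weak coefficients; $\Sigma_0$ corresponds to $(\phi_0,0)$. The change of parameters from $\Theta_H$ to $\Theta_{G_1-F}$ is an analytic diffeomorphism, so it preserves null sets.

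A \emph{conflict} is an unshielded triple of $S$ that is a collider in exactly one of $G_1,G_2$. As $G_1-F\simeq G_2-F$, each conflict has one or two weak edges. Its \emph{monomial} is the product of their coefficients. Let $\mu_1,\dots,\mu_s$ be the distinct such monomials that are not proper multiples of another one. Call $F'\subseteq F$ a \emph{cover} if it contains an edge of every conflict.

\begin{lemma}\label{lem:mono}
Let $F$ be separated.
\begin{enumerate}
\item[(i)] $G_1-F'\simeq G_2-F'$ if and only if $F'$ is a cover.
\item[(ii)] An analytic function near $(\phi_0,0)$ that vanishes on $\{x_{F'}=0\}$ for every cover $F'$ has the form $\sum_lg_l\mu_l$ with analytic $g_l$.
\item[(iii)] For almost every base point there is $C$ such that $\max_l|\mu_l(x)|\le C\|\Sigma(\phi,x)-\Sigma'\|$ for all $(\phi,x)$ near $(\phi_0,0)$ and all $\Sigma'\in\cM_{G_2}$ near $\Sigma_0$.
\end{enumerate}
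\end{lemma}
\begin{proof}
(i) An unshielded triple of $S-F'$ is either unshielded in $S$, or has its ends joined by an edge of $F'$. In the second case its own two edges are strong, by separation. It is then an unshielded triple of $S-F$, and has the same status in both graphs. So the two graphs differ exactly in the conflicts that survive the deletion.

(ii) Expand the function in $x$. If a monomial is divisible by no $\mu_l$, the weak edges that do not occur in it form a cover. The function vanishes on the corresponding subspace, so the coefficient of this monomial is zero.

(iii) For each $i$ choose a conflict $u-j-v$ with monomial $\mu_i$, with $v$ after $u$ in a topological order of $G_2$. Put $h_i=\Cov(u,v\mid W)$ with $W=\pa_{G_2}(v)$. This vanishes on $\cM_{G_2}$. By (i) and (ii), $h_i=\sum_lg_{il}\mu_l$ on $\cM_{G_1}$. Moreover $A_{il}(\phi)=g_{il}(\phi,0)$ is the Taylor coefficient of $\mu_l$ in $h_i$, because no other $\mu_{l'}$ divides $\mu_l$. So $A$ is analytic on $\Theta_{G_1-F}$. If $\det A(\phi_0)\ne0$, the matrix $(g_{il})$ is invertible nearby, and (iii) follows because $h_i$ is Lipschitz and $h_i(\Sigma')=0$. It remains to show that $\det A\not\equiv0$.

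Take unit noise variances and expand in all edge coefficients $\lambda$ of $G_1$, indexed by unordered pairs. Up to terms of degree three, $\Sigma_{uv}$ is the sum of $\lambda_{uw}\lambda_{wv}$ over the common neighbours $w$ that are non-colliders in $G_1$. To the same order, conditioning on $W$ subtracts the sum over the common neighbours in $W$, and these are exactly the non-colliders in $G_2$. So only conflicts with ends $u,v$ remain. Two of them would form a four-cycle with two weak edges. Hence
\[
h_i=\pm\lambda_{uj}\lambda_{jv}+O(|\lambda|^3).
\]
Now let all strong coefficients equal $t$. If $\mu_l$ has degree one, $A_{il}=\pm t\,\delta_{il}+O(t^2)$. If it has degree two, $A_{il}=\pm\delta_{il}+O(t)$. So $\det A\ne0$ for small $t\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

Suppose that (B) holds. By Lemma~\ref{lem:local}(i) we need only compare pairs $(G_1,\Sigma)$ and $(G_2,\Sigma')$ with $G_1,G_2\in\cX$. The function $\theta_{G_2}-\theta_{G_1}$ vanishes on $\cM_{G_1-F'}$ for every cover $F'$. By Lemma~\ref{lem:mono}, its value at $\Sigma$ is $O(\|\Sigma-\Sigma'\|)$; if there is no conflict, it is zero. Since $\theta_{G_2}$ is Lipschitz, $\omega_r(\eta)=O(\eta)$, and Proposition~\ref{prop:rate} bounds the price.

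Suppose that (B) fails for $(G_1,G_2,F')$. Then $\theta_{G_2}-\theta_{G_1}$ is analytic and not identically zero on the connected model $\cM_{G_1-F'}=\cM_{G_2-F'}$. So it is non-zero at points $\Sigma$ arbitrarily close to $\Sigma_0$. Both $(G_1,\Sigma)$ and $(G_2,\Sigma)$ are in $\cM_k$ by Lemma~\ref{lem:local}(ii). Thus $\omega_r(0)>0$ and $\gamma=1/2$. If $F'=F$, we may take $\Sigma=\Sigma_0$ for almost every base point, and the two-point bound applies there. \qed

\subsection{Proof of Proposition \ref{prop:hard}}

A triple $(G_1,G_2,F')$ that violates (B) can be verified in polynomial time. For hardness, take a 3-CNF formula with clauses $1,\dots,m$ and build the following graph.
\begin{itemize}
\item The edge $X-s_0$ is weak, and $X\to Y\leftarrow s_m$ are strong.
\item Each literal occurrence $o$ in clause $i$ gives a path $s_{i-1}-v_o-v_o'-s_i$ of weak edges.
\item Each pair of complementary occurrences, $o$ in an earlier clause and $o'$ in a later one, gives a strong \emph{return path} $v'_{o'}\to g\to g'\to v_o$ and a strong edge $g''\to g$. The vertices $g,g',g''$ are new.
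\end{itemize}
All cycles have length at least five. The strong edges form a DAG $H$ that is alone in its Markov class, so $\cX$ is the set of its acyclic extensions.

We first show that (B) fails if and only if some $G\in\cX$ has a directed path from $s_0$ to $s_m$. If none has, every effect equals the coefficient of $X$ in the regression of $Y$ on $X$ and $s_m$, and (B) holds. Given such a path, which cannot pass through $X$, let $G_1$ and $G_2$ be $G$ with $X\to s_0$ and with $s_0\to X$. Let $F'$ contain all weak edges except $X-s_0$ and those on the path. Then $G_1-F'\simeq G_2-F'$, but the parent $s_0$ of $X$ in $G_2$ is a mediator in $G_1-F'$. So (B) fails.

Next, a directed path from $s_0$ cannot visit a later clause before it reaches $s_i$. It therefore reaches $s_i$ along $s_{i-1}\to v_o\to v_o'\to s_i$ for some occurrence $o$ in clause $i$. So a path to $s_m$ selects one literal from each clause. Two complementary selections would close a directed cycle with their return path. Hence the formula is satisfiable.

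Conversely, select one true literal from each clause under a satisfying assignment, and orient the corresponding path forwards. Together with $H$, this path has no directed cycle, because a cycle would need a return path between two selected occurrences. Any topological order extends it to a member of $\cX$. So (B) fails exactly when the formula is satisfiable. \qed

\section{Proofs for adaptation and the exact price}\label{app:adapt}

\subsection{Localization}

For $(G,\Sigma)\in\cM_k$ and an integer $T$, consider the subclass of $\cM_k$ within $2T^2/\sqrt n$ of $\Sigma$, and its minimax price when honesty is required only on that subclass. Let $\pi_{n,T}(r)$ be the supremum of these prices over $\|\Sigma-\Sigma_0\|\le r$.

\begin{lemma}\label{lem:glue}
There are $T_0$ and $C$, and for $T\ge T_0$ intervals $C_{n,T}$ that are honest over $\cM_k$, such that for all $\Sigma_0$ and $r$,
\[
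\Pi_n(C_{n,T};r)\le(1+C/T)\,\pi_{n,T}(r)+C_r\,n^{\gamma}/T .
\]
Here $\gamma$ is the exponent at radius $r$, and $C_r$ depends on the constant in $\omega_r(\eta)\lesssim\eta^\nu$ but not on $n$ or $T$.
\end{lemma}
\begin{proof}
Let $q=p(p+1)/2$ and $t=T/\sqrt n$. For $j=0,\dots,T-1$, partition the symmetric matrices into cubes of side $Tt$, shifted by $jt$ in every coordinate. For a cube $Q$, let $\mathcal P_Q$ be the set of pairs of $\cM_k$ within $t$ of $Q$. Choose an interval $C_Q$ that is honest over $\mathcal P_Q$, has price there within $1/T$ of the minimax value, and lies in the convex hull of the targets of $\mathcal P_Q$. Draw $j$ uniformly, and report $C_Q$ for the cube that contains $\hat\Sigma$.

Fix $(G,\Sigma)\in\cM_k$, and let $\xi=\sqrt n\|\hat\Sigma-\Sigma\|$ as before. For all but at most $3q$ values of $j$, the ball of radius $t$ around $\Sigma$ lies in one cube. For the others it meets at most $2^q$ cubes. Since $\Prob(\xi>T)\le c_4/T^4$, the coverage is at least $1-\alpha-C_1/T$.

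Now let $\|\Sigma-\Sigma_0\|\le r$. On $\{\xi\le T\}$, the length is at most the sum of $\Leb(C_Q)$ over the cubes that meet this ball. Each such $\mathcal P_Q$ contains $(G,\Sigma)$ and has diameter at most $2T^2/\sqrt n$. So this event contributes at most
\[
(1+3q2^q/T)\,(\pi_{n,T}(r)+1/T)\,\orl_n .
\]
On $\{\xi>T\}$, the length is at most $2\omega_r((\xi+2T^2)/\sqrt n)\lesssim n^{-\nu/2}(\xi+2T^2)$, and $\E[(\xi+2T^2)\mathbf 1\{\xi>T\}]\le3c_4/T^2$.

Finally, with probability $2C_1/(\alpha T)$, report instead the interval $C_n^0$ from the proof of Proposition~\ref{prop:rate}. Its coverage is at least $1-\alpha/2$, so the mixture has coverage at least $1-\alpha$. This adds $O(n^\gamma/T)$ to the price.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Take $C_n^*=C_{n,T}$ with $T=\max\{T_0,\lceil n^{1/8}\rceil\}$. Then $T^2/\sqrt n\to0$, so $\pi_{n,T}(r)\le\Pi_n^*(r')$ for large $n$. Moreover $n^\gamma\lesssim1+\Pi_n^*(r')$ by Proposition~\ref{prop:rate}. Lemma~\ref{lem:glue} gives the claim.
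\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

\paragraph{Transfer of intervals.} The standardized Wishart law converges to its Gaussian limit in total variation, by pointwise convergence of densities and Scheff\'e's lemma. Hence, if $\Sigma_n\to\Sigma_0$, the law of $\sqrt n(\hat\Sigma-\Sigma_n)$ under $\Sigma_n$ converges in total variation to $N(0,I)$ in the Fisher inner product. The same holds for the second moment matrix when the mean is zero.

Suppose that each parameter of one experiment can be matched with a parameter of a second, so that uniformly the laws differ by $o(1)$ in total variation, and the targets and oracle lengths differ by $o(1)$. Suppose also that all targets lie in $[-B,B]$. Take an interval with coverage $1-\alpha-o(1)$ in the second experiment. Widen it by $\eps$ at both ends, intersect it with $[-B,B]$, and replace it by $[-B,B]$ with a suitable probability $o(1)$. The result is honest in the first experiment, and its expected length exceeds the original one by at most $2\eps+o(1)$. We apply this with targets and lengths multiplied by $\sqrt n$.

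\paragraph{Lower bound.} Fix $M$. By (B), all explanations have the same effect $\theta_0$ at $\Sigma_0$. Match $(G,h)$, $|h|\le M$, with a mean-zero law whose covariance is in $\cM_G$ and equals $\Sigma_0+h/\sqrt n+O(1/n)$. These pairs are in $\cM_k$ for large $n$, by Lemma~\ref{lem:local}(ii). They satisfy $\sqrt n(\theta_G-\theta_0)\to\langle a_G,h\rangle$ and $s_{\rm eff}\to|a_G|$ uniformly. By sufficiency, any interval is a randomized function of the second moment matrix. Transferring it to the limit experiment gives
\[
\liminf_n\Pi_n(C_n;r)\ge\Pi_{(M)}
\]
for every $r>0$ and every sequence with coverage $1-\alpha-o(1)$. Let $M\to\infty$. By Theorem~\ref{thm:class}, this also shows that $\Pi_\infty<\infty$.

\paragraph{Upper bound.} Fix $T$. We show that $\lim_{r\downarrow0}\limsup_n\pi_{n,T}(r)\le\Pi_\infty$. It suffices to consider a sequence of subclasses of radius $2T^2/\sqrt n$ whose centres tend to $\Sigma_0$. Along a subsequence, the set $\mathcal J\subseteq\cX$ of graphs that occur in the subclass is constant. Fix $G_1\in\mathcal J$ and a point $\Sigma_n$ of the subclass with this graph.

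Let $F'$ be the set of weak edges of the conflicts between $G_1$ and the members of $\mathcal J$. As weak edges share no vertex, each conflict monomial is a single coefficient. By Lemma~\ref{lem:mono}(iii), the coefficients of $\Sigma_n$ on $F'$ are $O(n^{-1/2})$. Set them to zero, obtaining $\Sigma_n'$. By Lemma~\ref{lem:mono}(i), $\Sigma_n'$ belongs to $\cM_G$ for every $G\in\mathcal J$. By (B), all these graphs have the same effect $\theta_n$ at $\Sigma_n'$.

The models are smooth manifolds and $\Sigma_n'\to\Sigma_0$. So there is $M$ such that every pair $(G,\Sigma)$ of the subclass satisfies, uniformly,
\[
\sqrt n(\Sigma-\Sigma_n')=h+o(1),\qquad \sqrt n(\theta_G(\Sigma)-\theta_n)=\langle a_G,h\rangle+o(1)
\]
for some $h\in L_G$ with $|h|\le M$. Transfer a nearly optimal interval for $\Pi_{(M)}$ to the statistic $\sqrt n(\hat\Sigma-\Sigma_n')$. This shows that the minimax price of the subclass is at most $\Pi_{(M)}+o(1)\le\Pi_\infty+o(1)$.

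Now apply Lemma~\ref{lem:glue} with $\gamma=0$. Its constant $C_r$ stays bounded as $r\downarrow0$, because $\omega_r$ is monotone in $r$. Letting $n\to\infty$, then $r\downarrow0$ and then $T\to\infty$ gives $\lim_{r\downarrow0}\limsup_n\Pi_n^*(r)\le\Pi_\infty$. Theorem~\ref{thm:adapt} gives the same bound for $C_n^*$. \qed

\begin{thebibliography}{99}

\bibitem[Basu et~al.(2006)]{bpr} S.~Basu, R.~Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}, second edition. Springer, 2006.

\bibitem[Cai and Low(2004)]{cl} T.~T. Cai and M.~G. Low. An adaptation theory for nonparametric confidence intervals. \emph{Ann. Statist.} 32:1805--1840, 2004.

\bibitem[Donoho and Liu(1991)]{dl} D.~L. Donoho and R.~C. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19:633--667, 1991.

\bibitem[Drton and Xiao(2009)]{dx} M.~Drton and H.~Xiao. Smoothness of Gaussian conditional independence models. arXiv:0910.5447, 2009.

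\bibitem[Edgar and Battey(2026)]{eb} C.~Edgar and H.~Battey. On inferential equivalence classes of causal models. arXiv:2608.08327, 2026.

\bibitem[Evans(2020)]{evans} R.~J. Evans. Model selection and local geometry. \emph{Ann. Statist.} 48:3513--3544, 2020.

\bibitem[Gabow et~al.(1976)]{gmo} H.~N. Gabow, S.~N. Maheshwari and L.~J. Osterweil. On two problems in the generation of program test paths. \emph{IEEE Trans. Software Eng.} 2:227--231, 1976.

\bibitem[Le~Cam(1986)]{lecam} L.~Le~Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem[Perkovi\'c et~al.(2018)]{ptkm} E.~Perkovi\'c, J.~Textor, M.~Kalisch and M.~H. Maathuis. Complete graphical characterization and construction of adjustment sets in Markov equivalence classes of ancestral graphs. \emph{J. Mach. Learn. Res.} 18(220):1--62, 2018.

\bibitem[Shpitser et~al.(2010)]{svr} I.~Shpitser, T.~VanderWeele and J.~M. Robins. On the validity of covariate adjustment for estimating causal effects. In \emph{Uncertainty in Artificial Intelligence}, 2010.

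\bibitem[Spirtes and Zhang(2014)]{sz} P.~Spirtes and J.~Zhang. A uniformly consistent estimator of causal effects under the $k$-triangle-faithfulness assumption. \emph{Statist. Sci.} 29:662--678, 2014.

\bibitem[Strieder and Drton(2023)]{sd} D.~Strieder and M.~Drton. Confidence in causal inference under structure uncertainty in linear causal models with equal variances. \emph{J. Causal Inference} 11:20230030, 2023.

\bibitem[Teh et~al.(2025)]{teh} K.~Z. Teh, K.~Sadeghi and T.~Soo. Towards robust causal effect identification beyond Markov equivalence. arXiv:2506.15561, 2025.

\bibitem[Zhang and Spirtes(2008)]{zs} J.~Zhang and P.~Spirtes. Detection of unfaithfulness and robust causal inference. \emph{Minds and Machines} 18:239--271, 2008.

\bibitem[Zhao(2026)]{zhao} R.~Zhao. How long must an honest confidence interval be after causal discovery? Benign and malignant weak edges. arXiv:2611.30256, 2026.

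\end{thebibliography}
\end{document}
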